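\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\pA}{\mathcal{A}}
\newcommand{\pB}{\mathcal{B}}
\newcommand{\pJ}{\mathcal{J}}
\newcommand{\spl}{\mathcal{S}}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\CA}{\mathcal{C}_A}
\newcommand{\CB}{\mathcal{C}_{\neg B}}
\newcommand{\Ask}{\mathrm{Ask}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\wt}{\mathrm{wt}}

\title{Splitting Non-Local Proofs for Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case size of interpolants for non-local first-order refutations. Gleiss, Kov\'acs and Suda extract interpolants of linear size from local refutations. The known general methods for non-local refutations pass through a ground proof, which may be exponentially larger. We remove the locality requirement. Modulo any theory without one-element models, a refutation whose non-local inferences consist of instantiation and quantifier-free reasoning yields an interpolant that is linear in the total size of its inferences. This covers all superposition refutations. If each clause is counted only once, the linear bound is false, and the exact worst case for superposition is quadratic. If the refutation may also name quantified formulas, nested $k$ deep, the worst case is a tower of exponentials of height exactly $k$.
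\end{abstract}

\section{Introduction}

Interpolation-based verification~\cite{McM03} depends on turning refutations into small interpolants. In full first-order logic, the best results concern \emph{local} refutations, in which no inference mixes the private symbols of the two input formulas~\cite{JM06,KV09}. Gleiss, Kov\'acs and Suda~\cite{GKS} proved that a local refutation in any sound calculus yields an interpolant of linear size.

Locality is a real restriction: some unsatisfiable clause sets have no local superposition refutation at all~\cite{KV17}. Non-local refutations are usually treated in two stages, by computing an interpolant that still contains private terms and then replacing these terms by quantified variables~\cite{Hua95,BJ15,Wer21}. For arbitrary resolution refutations, this involves unfolding the refutation into a tree and grounding it~\cite[Sect.~6]{Wer25}, at exponential cost. We know of no earlier subexponential bound for non-ground, non-local refutations.

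In this paper we avoid grounding. We add a third, \emph{joint} part to the proof splits of~\cite{GKS} and read the refutation as a plan for questioning $A$ about its private symbols. The interpolant says that $A$ can answer the questions consistently. A lemma may have exponentially many relevant instances, but the questioner needs at most one of them.

\smallskip
\noindent{\bf Contributions.} Let $|P|$ be the total size of the formulas of a refutation $P$. Let $\|P\|$ also count the premises of a joint inference each time they are used.
\begin{itemize}
\item We extract an interpolant of size $O(\|P\|)$ from any refutation made of arbitrary sound local inferences and of non-local inferences that work by instantiation (Theorem~\ref{thm:main}). Equality, private function symbols and background theories are allowed.
\item For superposition this is $O(|P|^2)$, and we show that $\Omega(|P|^2)$ can be necessary (Theorem~\ref{thm:quad}). Thus the price of giving up locality is exactly a squaring.
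\item For refutations that name quantified formulas, nested $k$ deep, we prove upper and lower bounds that are towers of height $k$ (Theorems~\ref{thm:defs} and~\ref{thm:tower}). For clause splitting as in AVATAR~\cite{Vor14} the bound is polynomial.
\item Our upper bounds exclude one-element models. This assumption cannot be dropped for formulas written as strings (Proposition~\ref{prop:one}). For superposition it can be dropped if subformulas are shared (Corollary~\ref{cor:sup}).
\end{itemize}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} gives the construction and Section~\ref{sec:defs} extends it to definitions. The lower bounds are in Section~\ref{sec:lower}. Section~\ref{sec:related} discusses earlier work and the origin of the ideas we use, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{\bf Formulas.}
We use first-order logic with equality and the connectives $\top,\bot,\neg,\land,\lor,\to$; the connective $\leftrightarrow$ is an abbreviation. Constants are nullary function symbols. The \emph{size} $|F|$ is the number of symbol occurrences in $F$. A \emph{universal sentence} has the form $\forall\bar x\,\varphi$, where $\varphi$ is quantifier-free and $\bar x$ lists its variables. Clauses, including $\bot$, are universal sentences. A \emph{counterexample} to $\forall\bar x\,\varphi$ in a structure is a tuple of elements that falsifies $\varphi$.

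Entailment $\vDash$ is taken modulo a fixed theory $\Th$. We call $\Th$ \emph{nontrivial} if it has no one-element model. We write $2_0(n)=n$ and $2_{k+1}(n)=2^{2_k(n)}$.

\paragraph{\bf Interpolation.}
As in~\cite[Sect.~2]{GKS}, the formulas $A$ and $\neg B$ are given as sets of sentences $\CA$ and $\CB$. A non-logical symbol is \emph{global} if it occurs in both sets, and \emph{$A$-local} if it occurs only in $\CA$. An \emph{$A$-formula} uses only non-logical symbols of $\CA$, and a \emph{$B$-formula} only those of $\CB$. An \emph{interpolant} is a sentence $I$ over the global symbols with $\CA\vDash I$ and $\CB,I\vDash\bot$.

\paragraph{\bf Refutations.}
A \emph{refutation} $P$ is a finite acyclic hypergraph whose vertices, the \emph{lines}, are labelled by sentences. Each line $F$ is the conclusion of exactly one \emph{inference} $(F_1,\dots,F_k,F)$. This is either an \emph{axiom}, with $k=0$ and $F\in\CA\cup\CB$, or a \emph{proper} inference with $F_1,\dots,F_k\vDash F$. Exactly one line is not a premise, and it is labelled $\bot$. A line may be used any number of times.

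Let $\Th_0$ consist of the sentences of $\Th$ that contain no $A$-local symbol. When the symbols of the theory are global, $\Th_0=\Th$.

\begin{definition}
An \emph{instance inference} is an inference
\[(\forall\bar x_1\varphi_1,\dots,\forall\bar x_k\varphi_k,\ \forall\bar x\,\varphi)\]
between universal sentences, together with substitutions $\sigma_1,\dots,\sigma_k$, such that $\varphi_1\sigma_1\land\dots\land\varphi_k\sigma_k\to\varphi$ is true in every model of $\Th_0$ under every assignment. A premise may be listed more than once.
\end{definition}
The symbols of an instance inference are unrestricted, and so is the amount of quantifier-free reasoning it performs.

\begin{definition}
A \emph{splitting function} $\spl$ maps each inference $r$ of $P$ to one of three \emph{parts} $\pA,\pB,\pJ$, subject to the following conditions.
\begin{itemize}
\item If $\spl(r)=\pA$, then $r$ is an axiom from $\CA$ or a proper inference consisting of $A$-formulas.
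\item If $\spl(r)=\pB$, then $r$ is an axiom from $\CB$ or a proper inference consisting of $B$-formulas.
\item If $\spl(r)=\pJ$, then $r$ is an instance inference. We then call $r$ \emph{joint}.
\end{itemize}
An \emph{admissible refutation} is a refutation together with a splitting function. A line \emph{touches} a part if it is a premise or the conclusion of an inference mapped to that part.
\end{definition}
The local refutations of~\cite{GKS} are those that can be split without using $\pJ$.

\paragraph{\bf Size of refutations.}
We let $|P|$ be the sum of the sizes of the lines. To obtain $\|P\|$ we add to $|P|$ the number of premises of each inference that is not joint, and the \emph{cost} of each joint inference. This cost is the sum of the sizes of its premises plus the number of nodes and edges of a directed acyclic graph (dag) representing the terms $\bar x_i\sigma_i$. For a local refutation with boundedly many premises per inference, $\|P\|=O(|P|)$.

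\paragraph{\bf Superposition.}
A \emph{superposition refutation} consists of clauses and uses binary resolution, factoring, superposition, equality resolution, equality factoring, demodulation and subsumption resolution. We impose no ordering restrictions. Each rule is an instance inference with at most two premises. Its substitution is a matcher or a most general unifier, and so has a dag linear in the size of the premises~\cite{PW78}. Hence every superposition refutation is admissible, with $\|P\|$ linear in the sum, over all inferences, of the sizes of their premises and conclusions. In particular, $\|P\|=O(|P|^2)$.

\section{Interpolants from Non-Local Refutations}\label{sec:main}

We first show how to remove function symbols from a universal statement by allowing only a fixed sequence of questions about them. We then read off a sufficient sequence from the refutation.

\subsection{Question formulas}

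Let $\Lambda$ be a finite set of function symbols, called \emph{hidden}. Let $\theta(\bar u)$ be a Boolean combination of atomic formulas and of sentences without hidden symbols. A \emph{schedule} is a word $\pi=g_1\cdots g_m$ over $\Lambda$. Its \emph{weight} is $\wt(\pi)=\sum_i(\mathrm{arity}(g_i)+1)$.

\begin{definition}
For each position $i$ of $\pi$ take new variables $\bar x_i,y_i$, where the length of $\bar x_i$ is the arity of $g_i$. For each occurrence $t$ in $\theta$ of a term with a hidden head symbol take a new variable $z_t$. For a term or formula $X$ occurring in $\theta$, let $X^\flat$ result from replacing the maximal such occurrences in $X$ by their variables.

The \emph{entries} for $g\in\Lambda$ are the pairs $(\bar x_i,y_i)$ with $g_i=g$ and the pairs $(\bar s^{\,\flat},z_t)$ for occurrences $t=g(\bar s)$. Put
\[
\Fun_g:=\forall\bar v\,\exists v'\bigwedge_{(\bar s,y)\text{ entry for }g}(\bar v=\bar s\to v'=y).
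\]
With $g$ ranging over the symbols that have an entry, the \emph{question formula} is
\[
\Ask(\theta,\pi):=\forall\bar x_1\exists y_1\cdots\forall\bar x_m\exists y_m\;\forall\bar u\,\exists\bar z\;\Bigl(\theta^\flat\land\bigwedge_g\Fun_g\Bigr).
\]
\end{definition}

The formula $\Fun_g$ says that the entries for $g$ form the graph of a partial function, and it mentions each entry only once. Each symbol occurrence of $\theta$ contributes to $\theta^\flat$ or to a single entry. So $\Ask(\theta,\pi)$ has size $O(|\theta|+\wt(\pi))$. It contains no hidden symbol.

\begin{example}
For $\Lambda=\{f\}$, $\theta(u)=E(u,f(u))$ and $\pi=f$ we get
\[\forall x\exists y\,\forall u\exists z\,\bigl(E(u,z)\land\forall v\exists v'((v=x\to v'=y)\land(v=u\to v'=z))\bigr).\]
\end{example}

For a structure $M$ and an interpretation $\alpha$ of $\Lambda$ on its domain, let $M_\alpha$ be $M$ with the hidden symbols interpreted by $\alpha$.

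\begin{definition}
A \emph{questioner} for $\theta$ in $M$ is a deterministic procedure, not necessarily computable, that knows $M$ and can access $\alpha$ only by asking for values $g(\bar a)$. For every $\alpha$ it must stop and return a tuple that falsifies $\theta$ in $M_\alpha$. It \emph{follows} $\pi$ if, for every $\alpha$, the sequence of symbols it asks about is a subsequence of $\pi$.
\end{definition}

\begin{lemma}\label{lem:ask}
\begin{enumerate}
\item If $\forall\bar u\,\theta$ is true in some $M_\alpha$, then $\Ask(\theta,\pi)$ is true in $M$.
\item If some questioner for $\theta$ in $M$ follows $\pi$, then $\Ask(\theta,\pi)$ is false in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $y_i$ be the value of $g_i(\bar x_i)$ and $z_t$ the value of $t$ in $M_\alpha$.

2. We may assume that the questioner never repeats a question. Suppose that $\Ask(\theta,\pi)$ is true, and fix a winning strategy for the existential quantifiers of its prefix. We run the questioner against this strategy. When it asks for $g(\bar a)$, we play arbitrary values up to the next position $i$ with $g_i=g$. There we play $\bar x_i:=\bar a$ and hand the reply $y_i$ to the questioner.

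Since no question is repeated, the answers given so far always agree with some interpretation of $\Lambda$. We are therefore tracing a genuine run. As the questioner follows $\pi$, the required position always exists, and the run ends with a tuple $\bar c$. We play the remaining positions arbitrarily and then play $\bar u:=\bar c$. The strategy supplies $\bar z$ satisfying $\theta^\flat$ and all $\Fun_g$.

The entries thus define partial functions, which we extend to an interpretation $\alpha$. By induction on terms, $z_t$ is the value of $t$ in $M_\alpha$ under $\bar u=\bar c$. So $\theta(\bar c)$ is true in $M_\alpha$. But the run we traced is the run of the questioner on $\alpha$, so $\theta(\bar c)$ is false in $M_\alpha$, a contradiction. \qed
\end{proof}

\subsection{Interpolants of linear size}

Let $P$ be an admissible refutation. We define a formula $\theta_P$, which records what $A$ commits to, and a schedule $\pi_P$.

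For each line $F$ touching $\pA$, take a new nullary predicate $b_F$, intended as the truth value of $F$. If $F=\forall\bar x\,\varphi(\bar x)$ also touches $\pJ$, take new constants $\bar c_F$ and new variables $\bar u_F$. Let $H(\bar u)$ be the conjunction of the following formulas:
\begin{description}
\item[(H1)] $b_{F_1}\land\dots\land b_{F_k}\to b_F$ for each inference $(F_1,\dots,F_k,F)$ mapped to $\pA$, including the axioms;
\item[(H2)] $b_F\leftrightarrow F$ for each line $F$ touching $\pA$ and $\pB$, and $\neg b_\bot$ if the final line touches $\pA$;
\item[(H3)] $\varphi(\bar c_F)\to b_F$ and $b_F\to\varphi(\bar u_F)$ for each line $F=\forall\bar x\,\varphi(\bar x)$ touching $\pA$ and $\pJ$.
\end{description}
The sentences $F$ in (H2) contain only global symbols.

Next we code private predicates by functions. Take a new constant $e$. For each predicate $p$ that is one of the $b_F$ or is an $A$-local predicate of $P$, take a new function symbol $\hat p$, and read $p(\bar t)$ as $\hat p(\bar t)=e$. This turns $H$ into $\theta_P$. The hidden symbols are $e$, the $\hat p$, the $\bar c_F$ and the $A$-local function symbols of $P$. From now on $M_\alpha$ also interprets each such $p$ according to this reading, so that $H$ and $\theta_P$ are equivalent in $M_\alpha$.

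Once $e$ is known, a questioner can \emph{evaluate} a quantifier-free formula under an assignment. It asks for the values of the subterms of the coded formula that have a hidden head, innermost first. The sequence of symbols asked about depends only on the formula. We define the following schedules.
\begin{itemize}
\item The schedule $\pi_0$ asks for $e$, all $\hat b_F$ and all $\bar c_F$, and evaluates the formulas $\varphi(\bar c_F)$ of (H3).
\item For a joint inference $r$, the schedule $\pi_r$ evaluates the dag of the terms $\bar x_i\sigma_i$ and then each $\varphi_i$ at the resulting values.
\item The schedule $\pi_P$ is $\pi_0\pi_{r_1}\cdots\pi_{r_l}$, where $r_1,\dots,r_l$ are the joint inferences in reverse topological order, that is, from $\bot$ towards the axioms.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $P$ be an admissible refutation and $I_P:=\Ask(\theta_P,\pi_P)$.
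\begin{enumerate}
\item $I_P$ contains only global symbols and has size $O(\|P\|)$.
\item $I_P$ is true in every model of $\Th\cup\CA$ with at least two elements.
\item $I_P$ is false in every model of $\Th\cup\CB$.
\end{enumerate}
In particular, if $\Th$ is nontrivial, then $I_P$ is an interpolant of size $O(\|P\|)$.
\end{theorem}

\begin{proof}
1. Lines touching $\pA$ are $A$-formulas, so the symbols of $\theta_P$ that are not hidden are global. Each line is copied a bounded number of times in (H2) and (H3). Hence $|\theta_P|$ and $\wt(\pi_0)$ are $O(\|P\|)$. The weight of $\pi_r$ is linear in the cost of $r$.

2. Let $M$ be such a model. Give $b_F$ the truth value of $F$ in $M$, and let $\bar c_F$ be a counterexample to $F$ if there is one. Then (H1) holds because $M$ satisfies $\CA$ and inferences are sound. The formulas (H2) and (H3) hold for all $\bar u$ by construction. With two elements available, every predicate $p$ can be coded by some $\hat p$. So $\forall\bar u\,\theta_P$ is true in some $M_\alpha$, and Lemma~\ref{lem:ask}.1 applies.

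3. Let $M$ be a model of $\Th\cup\CB$, with any remaining symbols of $P$ interpreted arbitrarily. For every $\alpha$, the structure $M_\alpha$ is a model of $\Th_0$ and agrees with $M$ on $B$-formulas. By Lemma~\ref{lem:ask}.2 it suffices to describe a questioner that follows $\pi_P$.

The questioner begins with $\pi_0$. It then knows the truth values of (H1), (H2) and the first formulas of (H3). If one of them is false, it returns an arbitrary tuple. So assume that they are all true. Say that a line $F$ touching the part in question is \emph{exposed}
\begin{itemize}
\item for $\pA$, if $b_F$ is false in $M_\alpha$;
\item for $\pB$, if $F$ is false in $M$;
\item for $\pJ$, if the questioner holds a counterexample to $F$ in $M_\alpha$.
\end{itemize}

\emph{Crossing a boundary.} Suppose $F$ touches two parts and is exposed for one. Without asking further questions, the questioner can either expose $F$ for the other part or falsify $\theta_P$:
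\begin{itemize}
\item Between $\pA$ and $\pB$, in either direction, use (H2).
\item Between $\pB$ and $\pJ$, the line is a universal $B$-formula. It has the same counterexamples in $M$ and $M_\alpha$, and the questioner knows $M$.
\item From $\pA$ to $\pJ$, the first formula of (H3) shows that $\bar c_F$ is a counterexample.
\item From $\pJ$ to $\pA$, either $b_F$ is false, or the counterexample falsifies the second formula of (H3). In the latter case the questioner returns it as $\bar u_F$, with arbitrary values for the other variables.
\end{itemize}

\emph{Crossing an inference.} Suppose the conclusion of $r$ is exposed for $\spl(r)$. Then $r$ has a premise that the questioner can expose for $\spl(r)$:
\begin{itemize}
\item For $\pA$ this follows from (H1), and no question is needed.
\item For $\pB$ it follows from soundness, since $M$ is a model of $\Th\cup\CB$. Again no question is needed.
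\item For $\pJ$, the questioner extends its counterexample arbitrarily to the other variables of the terms $\bar x_i\sigma_i$ and asks the questions of $\pi_r$. Since $M_\alpha$ is a model of $\Th_0$ and $\varphi$ is false, some $\varphi_i\sigma_i$ is false. The values of $\bar x_i\sigma_i$ are a counterexample to the $i$th premise.
\end{itemize}

The final line $\bot$ is exposed for the part it touches. Starting there, the questioner repeatedly moves from the current line to an exposed premise, crossing a boundary when necessary. As $P$ is finite and acyclic, this walk must stop, and it can stop only by returning a tuple that falsifies $\theta_P$. It meets joint inferences in reverse topological order, so the questioner follows $\pi_P$. \qed
\end{proof}

The questioner appears only in the correctness proof. Writing down $I_P$ takes a constant number of passes over $P$ and involves no proof search.

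\subsection{Superposition refutations}

\begin{corollary}\label{cor:sup}
Let $P$ be a superposition refutation. If $\Th$ is nontrivial, there is an interpolant of size $O(\|P\|)$, and hence of size $O(|P|^2)$. For arbitrary $\Th$ the same bounds hold for an interpolant represented as a dag.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:main}. For the second, replace every equation in $P$ by $\top$ and every other atom $p(\bar t)$ by a propositional variable $p$. This preserves truth in one-element structures. Inspecting the rules shows that each conclusion now contains $\top$, or contains one of its premises, or contains a resolvent of its premises. So the collapsed axioms have a propositional resolution refutation with no more steps than $P$.

Such a refutation has a propositional interpolant with a circuit linear in the number of steps plus the size of the axioms used~\cite{McM03}. Replace each input $p$ of this circuit by $\forall x\,p(x,\dots,x)$ and call the result $I_0$. By Theorem~\ref{thm:main}, the sentence $I_P\lor((\forall x\forall y\;x=y)\land I_0)$ is an interpolant. \qed
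\end{proof}

\section{Refutations with Definitions}\label{sec:defs}

So far, the lines that mix private symbols are universal. Lemmas with more quantifiers enter a clausal proof by naming and Skolemisation.

\begin{definition}
A \emph{definition} $d(\bar y):\equiv\forall\bar x\,\psi(\bar x,\bar y)$, with $\psi$ quantifier-free, introduces a new predicate $d$, new function symbols $\bar w$, and as axioms the universal closures of
\[
\text{(D1)}\quad d(\bar y)\to\psi(\bar x,\bar y),\qquad\qquad
\text{(D2)}\quad \psi(\bar w(\bar y),\bar y)\to d(\bar y).
\]
The formula $\psi$ may contain symbols of both sides and of earlier definitions. Symbols not introduced by a definition have \emph{level} $0$. The level of a definition, and of its new symbols, is one more than the highest level in $\psi$. A \emph{refutation of level $k$} is an admissible refutation that may also use the axioms of definitions of level at most $k$. These axioms are not mapped to any part.
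\end{definition}
Lines containing defined symbols are neither $A$- nor $B$-formulas, so they touch only $\pJ$.

\begin{theorem}\label{thm:defs}
Let $\Th$ be nontrivial and let $k\ge1$ be fixed. Every refutation $P$ of level $k$ yields an interpolant of size at most $2_k(O(\|P\|))$. If $P$ uses $s$ definitions, all of level $1$ and with $\bar y$ empty, it yields an interpolant of size $O((s+1)\|P\|)$.
\end{theorem}

\begin{proof}
Define $\theta_P$, $\Lambda$ and $\pi_P$ as before; defined symbols are not in $\Lambda$ and do not occur in $\theta_P$. As in Theorem~\ref{thm:main}, for every schedule $\pi$ the sentence $\Ask(\theta_P,\pi)$ is over the global symbols and follows from $\CA$. It remains to find a schedule that some questioner follows in each model $M$ of $\Th\cup\CB$.

A \emph{$j$-questioner} may ask about hidden symbols and about symbols of levels $1,\dots,j$. For every interpretation of these symbols, it must return either a tuple falsifying $\theta_P$, or a counterexample to an axiom of a definition of level at most $j$. In the second case it must have asked for the atom $d(\bar b)$ in the falsified instance.

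The walk from Theorem~\ref{thm:main} is a $k$-questioner with $q_k=O(\|P\|)$ questions. Indeed, the only new way for it to stop is at a definition axiom, which it has just evaluated. A $0$-questioner is a questioner.

\emph{Removing a level.} We turn a $j$-questioner with at most $q$ questions into a $(j-1)$-questioner with at most $q2^q$ questions. We keep a table, initially empty, which assigns to some pairs $(d,\bar b)$ with $d$ of level $j$ a tuple $\bar a$ such that $\psi(\bar a,\bar b)$ is false. This condition involves only symbols of lower levels.

The table determines an interpretation of level $j$. For a pair in the table, $d(\bar b)$ is false and $\bar w(\bar b)=\bar a$. For any other pair, $d(\bar b)$ is true and $\bar w(\bar b)$ is a fixed tuple. This interpretation satisfies (D2).

We run the $j$-questioner, answering its questions of level $j$ from the table and passing on the others. If it returns a counterexample $(\bar a,\bar b)$ to an axiom (D1) of level $j$, then $(d,\bar b)$ is not yet in the table. We add it with value $\bar a$ and restart. Any other result is a correct result for a $(j-1)$-questioner.

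To count the runs, say that the questions $d(\bar b)$ and $w_i(\bar b)$ \emph{concern} the pair $(d,\bar b)$. Assign to a run the string of $q$ bits whose $i$th bit is $1$ exactly if there is an $i$th question and it concerns a pair in the current table. A run that adds a pair has asked a question concerning it. The next run is identical up to the first such question, and there the bit changes from $0$ to $1$. So the strings increase lexicographically, and there are at most $2^q$ runs.

\emph{The schedule.} Put $q_{j-1}=q_j2^{q_j}\le2^{2q_j}$. We obtain a questioner with at most $q_0$ questions, where $q_0$ does not depend on $M$. It follows the schedule that lists all of $\Lambda$ and repeats this list $q_0$ times. The weight of that schedule is $O(q_0\|P\|)\le2_k(O(\|P\|))$.

Under the hypotheses of the second claim there are only $s$ pairs, so there are at most $s+1$ runs. The questions about hidden symbols in each run follow $\pi_P$. Hence $s+1$ copies of $\pi_P$ suffice. \qed
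\end{proof}

The second claim covers AVATAR~\cite{Vor14}, which names a clause component $C$ by a propositional symbol $[C]:\equiv\forall\bar x\,C$. The component clause is (D1). Splitting a clause into variable-disjoint components is an instance inference from that clause and the axioms (D2). The final propositional refutation is a single instance inference.

\section{Lower Bounds}\label{sec:lower}

In Sections~\ref{sec:trees}--\ref{sec:towerlb} we bound the quantifier rank of \emph{every} interpolant. The bounds therefore hold for dags as well as for strings. The structures involved are infinite, so $\Th$ may be empty or the nontrivial theory $\{\exists x\exists y\;x\ne y\}$.

\subsection{Game trees}\label{sec:trees}

The global symbols will be an edge relation $E$, a unary predicate $G$ of \emph{marked} nodes, and a constant $\rho$ for the root. The structures $W_0$ and $L_0$ consist of a single node with a loop, which is marked in $W_0$ only. Both $W_{d+1}$ and $L_{d+1}$ have a new unmarked root, with an edge to the root of each immediate subtree. In $L_{d+1}$ these subtrees are countably infinitely many copies of $W_d$. In $W_{d+1}$ they are countably infinitely many copies of each of $W_d$ and $L_d$.

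We write $\equiv_j$ for agreement on all sentences of quantifier rank at most $j$. Equivalently, Duplicator wins the $j$-round Ehrenfeucht--Fra\"iss\'e game.

\begin{lemma}\label{lem:ef}
For $N\ge1$ we have $W_{2N}\equiv_{N-1}L_{2N}$.
\end{lemma}

\begin{proof}
Suppose the immediate subtrees of two trees are matched bijectively into $\equiv_j$-equivalent pairs, possibly with distinguished nodes. Then the trees are $\equiv_j$-equivalent: Duplicator answers root by root and plays separately in each pair. Now assume $W_d\equiv_jL_d$. We obtain three facts in turn.
\begin{enumerate}
\item $W_{d+1}\equiv_jL_{d+1}$, using any matching.
\item For each node $v$ of $L_{d+1}$ there is a node $v'$ with $(L_{d+1},v)\equiv_j(W_{d+1},v')$. If $v$ is the root, take the root. Otherwise $v$ lies in a copy of $W_d$. Take the same node in a copy of $W_d$ inside $W_{d+1}$, and match the other subtrees arbitrarily.
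\item $W_{d+2}\equiv_{j+1}L_{d+2}$. A first move at a root is answered by the other root. A first move in an immediate subtree $W_{d+1}$ is copied in a subtree $W_{d+1}$ on the other side. A first move in an immediate subtree $L_{d+1}$ is answered in a subtree $W_{d+1}$ using fact~2. The other subtrees are matched arbitrarily, using fact~1.
\end{enumerate}
Clearly $W_1\equiv_0L_1$. Fact~3 gives $W_{2N-1}\equiv_{N-1}L_{2N-1}$, and fact~1 finishes the proof. \qed
\end{proof}

We write clauses as implications and omit universal quantifiers. Let $h$ and $f_B$ be function symbols private to $B$, and abbreviate $G(h(x))$ by $V(x)$. In the next two subsections, $\CB$ consists of
\begin{align*}
&\text{(b1)}\ \ V(\rho), &&\text{(b2)}\ \ V(x)\land E(x,y)\to E(y,f_B(y)),\\
&\text{(b3)}\ \ V(x)\land E(x,y)\to V(f_B(y)), &&\text{(b4)}\ \ V(x)\land G(x)\to\bot.
\end{align*}

\begin{lemma}\label{lem:rank}
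Let $N\ge1$. If the global symbols are $E,G,\rho$ and $W_{2N}$ expands to a model of $\CA$, then every interpolant has quantifier rank at least $N$.
\end{lemma}

\begin{proof}
In $L_{2N}$, let $h$ send the roots of $L$-subtrees at even depth to a marked leaf, and all other nodes to $\rho$. Then $V$ holds exactly at the former nodes, which include $\rho$ and are unmarked. Let $f_B$ send each inner root of a $W$-subtree to a child that is the root of an $L$-subtree, and fix all other nodes. Then (b1)--(b4) hold. So an interpolant is true in $W_{2N}$ and false in $L_{2N}$, and Lemma~\ref{lem:ef} applies. \qed
\end{proof}

Dually, in $W_{2N}$ let $U$ be the set of roots of $W$-subtrees at even depth. Let $f_A$ send each inner node in $U$ to a child that is the root of an $L$-subtree, and fix all other nodes. Then
\begin{equation}\label{eq:U}
U(\rho),\qquad U(x)\to E(x,f_A(x)),\qquad U(x)\land E(f_A(x),y)\to U(y).
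\end{equation}
Moreover, a node of $U$ that ends a walk of length $2N$ from $\rho$ is a marked leaf. We write $t(x)$ for the mixed term $f_B(f_A(x))$.

\subsection{The quadratic bound is optimal}

The idea is to derive one long clause that makes $m$ rounds of the game, and to use it $m$ times in inferences with short conclusions.

\begin{theorem}\label{thm:quad}
For every $m=2^\ell$ there are equality-free clause sets $\CA,\CB$ with a refutation $P$ by binary resolution and factoring such that $|P|=O(m)$, $\|P\|=O(m^2)$, and every interpolant has quantifier rank at least $m^2$.
\end{theorem}

\begin{proof}
Let $\CA$ consist of the following clauses, where $f_A$, $R$, $S_0,\dots,S_\ell$ and $D_0,\dots,D_m$ are $A$-local:
\begin{align*}
\text{(a1)}\quad&R(x,z)\to G(z)\\
\text{(a2)}\quad&R(x,z)\to E(x,f_A(x))\\
\text{(a3)}\quad&R(x,z)\land E(f_A(x),y)\land G(z')\to S_0(x,y,z')\\
\text{(a4)}\quad&S_i(x,y,z)\to R(y,z)&&(i\le\ell)\\
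\text{(a5)}\quad&S_i(x,y,z)\land S_i(y,y',z')\to S_{i+1}(x,y',z')&&(i<\ell)\\
\text{(a6)}\quad&D_j(x)\land S_\ell(x,y,z)\to D_{j+1}(y)&&(j<m)\\
\text{(a7)}\quad&D_m(x)\land R(x,z)\to G(x)\\
\text{(a8)}\quad&G(z)\to R(\rho,z)\\
\text{(a9)}\quad&D_0(\rho).
\end{align*}
These clauses hold in $W_{2m^2}$ under the following interpretation. The atom $R(x,z)$ means $U(x)\land G(z)$. The atom $S_i(x,y,z)$ means that $R(y,z)$ holds and there is a walk of length $2^{i+1}$ from $x$ to $y$. The atom $D_j(x)$ means that there is a walk of length $2mj$ from $\rho$ to $x$. Lemma~\ref{lem:rank} gives the bound on the rank.

For the refutation, write $R^*(x)$ for $R(x,h(x))$ and $t_i$ for the $2^i$-fold iterate of $t$. We first derive, for $i=0,\dots,\ell$, the clauses
\[K_i:\quad R^*(x)\to S_i\bigl(x,t_i(x),h(t_i(x))\bigr).\]
Resolving (b2) with (a1) and (a2) and factoring gives $R^*(x)\to E(f_A(x),t(x))$. In the same way, (b3) gives $R^*(x)\to G(h(t(x)))$. Resolving (a3) with both clauses and factoring gives $K_0$.

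From $K_i$ and (a4) we get $R^*(x)\to R^*(t_i(x))$. Another resolution with $K_i$ gives
\[R^*(x)\to S_i\bigl(t_i(x),t_{i+1}(x),h(t_{i+1}(x))\bigr).\]
Resolving (a5) with $K_i$ and with this clause, and factoring, gives $K_{i+1}$. This stage has boundedly many clauses of size $O(2^i)$, so all stages together have size $O(m)$.

Next we derive, for $j=m,\dots,0$, the clauses
\[Z_j:\quad D_j(x)\land R^*(x)\to\bot.\]
Resolving (a7) with (b4) and (a1) and factoring gives $Z_m$. Resolving $Z_{j+1}$ with (a6) and (a4) gives
\[D_j(x)\land S_\ell(x,y,z)\land S_\ell(x',y,h(y))\to\bot,\]
which factors to $D_j(x)\land S_\ell(x,y,h(y))\to\bot$. We resolve this with $K_\ell$. The unifier binds $y$ to the long term $t_\ell(x)$, but $y$ disappears with the resolved literal, and the resolvent is $Z_j$. So each $j$ adds boundedly many clauses of constant size.

Finally, (a8) and (b1) give $R^*(\rho)$, which together with (a9) and $Z_0$ gives $\bot$. Thus $|P|=O(m)$, and hence $\|P\|=O(m^2)$. \qed
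\end{proof}

So Theorem~\ref{thm:main} and Corollary~\ref{cor:sup} are optimal up to a constant factor, in both measures of proof size.

\subsection{The tower bound is optimal}\label{sec:towerlb}

\begin{theorem}\label{thm:tower}
Fix $k\ge1$. For every $n\ge1$ there are $\CA,\CB$ with a refutation $P$ of level $k$ such that $\|P\|=O(n)$ and every interpolant has quantifier rank at least $2_k(n)$.
\end{theorem}

\begin{proof}
We use the $A$-local symbols $U,S,f_A,s,p$ and constants $c_0,\dots,c_n$, and write $0$ for $c_0$. Define terms $\tau_k=c_n$ and $\tau_i=p(0,\tau_{i+1})$ for $1\le i<k$. Let $\CA$ consist of \eqref{eq:U} and
\begin{gather*}
U(x)\land E(f_A(x),y)\to S(x,0,y),\qquad
S(x,\nu,y)\land S(y,\nu,z)\to S(x,s(\nu),z),\\
p(x,0)=s(x),\qquad p(x,s(\nu))=p(p(x,\nu),\nu),\qquad c_{j+1}=s(c_j)\quad(j<n),\\
U(y)\land S(\rho,\tau_1,y)\to G(y).
\end{gather*}
Let $N=2_k(n)$ and identify the domain of $W_{2N}$ with $\mathbb N$. Interpret $c_j$ as $j$, $s$ as the successor and $p(x,\nu)$ as $x+2^\nu$. Let $S(x,\nu,y)$ mean that there is a walk of length $2^{\nu+1}$ from $x$ to $y$. Then $\tau_1$ denotes $2_{k-1}(n)$, so $S(\rho,\tau_1,y)$ speaks of walks of length $2N$, and $\CA$ holds. Lemma~\ref{lem:rank} gives the bound on the rank.

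For the refutation, write $X(x)$ for $U(x)\land V(x)$. We introduce definitions $d_i$, with new function symbols $w_i$, and quantifier-free formulas $\varphi_i$:
\begin{align*}
d_0(x,\nu)&:\equiv\forall y\,\neg(X(y)\land S(x,\nu,y)),&
\varphi_1(x,\nu)&:=X(x)\to\neg d_0(x,\nu),\\
d_i(\nu)&:\equiv\forall x\,\varphi_i(x,\nu),&
\varphi_{i+1}(x,\nu)&:=d_i(x)\to d_i(p(x,\nu)),
\end{align*}
for $1\le i<k$. The level of $d_i$ is $i+1\le k$. Put $u_1=w_0(x,\nu)$ and $u_i=p(x,\nu)$ for $i>1$. Each deduction below is an instance inference whose size is bounded in terms of $k$. We first derive, for $1\le i\le k$, the lines
\[
\mathit{Base}_i:\ \varphi_i(x,0),\qquad\quad
\mathit{Step}_i:\ \varphi_i(x,\nu)\land\varphi_i(u_i,\nu)\to\varphi_i(x,s(\nu)).
\]
\begin{itemize}
\item $\mathit{Base}_1$: from $X(x)$, the axioms give $X(t(x))$ and $S(x,0,t(x))$. Then (D1) gives $\neg d_0(x,0)$.
\item $\mathit{Step}_1$: assume $X(x)$ and the two hypotheses. By (D2) we get $X(u_1)\land S(x,\nu,u_1)$, and then $X(z)\land S(u_1,\nu,z)$ for $z=w_0(u_1,\nu)$. So $S(x,s(\nu),z)$ holds, and (D1) gives $\neg d_0(x,s(\nu))$.
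\item $\mathit{Step}_i$ for $i>1$: this follows from $p(x,s(\nu))=p(p(x,\nu),\nu)$.
\item $\mathit{Base}_{i+1}$: take the instance $x=w_i(s(\nu))$ of $\mathit{Step}_i$. With (D1) twice and (D2) it gives $d_i(\nu)\to d_i(s(\nu))$. Now use $p(x,0)=s(x)$.
\end{itemize}
For $i<k$, we also get $d_i(0)$ from $\mathit{Base}_i$ and (D2).

The line $\varphi_k(x,c_{j+1})$ follows from two instances of $\varphi_k(x,c_j)$, one of $\mathit{Step}_k$, and $c_{j+1}=s(c_j)$. Starting from $\mathit{Base}_k$, we reach $\varphi_k(x,\tau_k)$ in $n$ inferences. For $i=k-1,\dots,1$, the instance $\varphi_{i+1}(0,\tau_{i+1})$ and $d_i(0)$ give $d_i(\tau_i)$, and hence $\varphi_i(x,\tau_i)$ by (D1).

Finally, $X(\rho)$, $\varphi_1(\rho,\tau_1)$ and (D2) give $X(y)\land S(\rho,\tau_1,y)$ for $y=w_0(\rho,\tau_1)$. The last axiom of $\CA$ gives $G(y)$, which contradicts (b4). There are $O(n)$ inferences in all. \qed
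\end{proof}

\subsection{One-element models}

\begin{proposition}\label{prop:one}
Let $\Th$ be empty. For every $n\ge1$ there are propositional clause sets with a resolution refutation $P$ such that $\|P\|=O(n)$ and every first-order interpolant, written as a string, has size at least $n^2$. Moreover, a polynomial bound on such interpolants for all resolution refutations would imply that Boolean circuits can be converted into formulas with polynomial overhead.
\end{proposition}

\begin{proof}
Take a Boolean circuit of size $n'$ with binary gates, whose inputs are global propositional symbols. Let $\CA$ describe its gates by private symbols $q_i$ and assert the output. Let $\CB$ describe its gates by private symbols $q_i'$ and deny the output. Gate by gate, boundedly many resolution steps derive $q_i\to q_i'$ and $q_i'\to q_i$. This gives a refutation with $\|P\|=O(n')$.

In one-element structures, quantifiers are vacuous and equations are true. So any interpolant becomes a propositional formula, of no greater size, that computes the function of the circuit. This proves the second claim. For the first, take the parity of $n$ inputs. It has circuits of size $O(n)$, but its formulas over $\neg,\land,\lor$ need $n^2$ variable occurrences~\cite{Khr71}. \qed
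\end{proof}

\section{Discussion and Related Work}\label{sec:related}

The closest work is~\cite{GKS}, which improves the constructions of~\cite{JM06,KV09} for local refutations. We take from it the idea of a splitting function and the use of a topological order to mention each line only once. Over nontrivial theories and with boundedly many premises per inference, its linear bound is the case of Theorem~\ref{thm:main} without joint inferences. For a local refutation the construction of~\cite{GKS} remains preferable, since it adds no quantifiers and needs no assumption on the theory.

Some condition on non-local inferences is necessary. If all sound inferences are allowed, every unsatisfiable pair has a one-step refutation, and by a theorem of Friedman~\cite{Fri76} no computable bound on interpolants exists; see also~\cite[Theorem~6.4]{tCC25}.

For non-local refutations, the two-stage approach goes back to Huang~\cite{Hua95}. Bonacina and Johansson~\cite{BJ15} treat superposition when the private symbols to be lifted are constants, and Wernhard~\cite{Wer21,Wer25} develops the approach for tableaux and resolution. Lifting introduces a quantifier for each private ground term of the provisional interpolant. We introduce quantifiers only for the terms of the non-ground refutation, and let the universal player choose their instances. Kov\'acs and Voronkov~\cite{KV17} show that interpolants of formulas without quantifier alternation may need arbitrarily many alternations. Section~\ref{sec:lower} measures the need for quantifiers against the size of a refutation.

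Several of our tools are classical. The formula $\Ask(\theta,\pi)$ is a variant of the finite approximations to game sentences and Henkin quantifiers studied by Svenonius, Keisler and Barwise~\cite{Sve65,Kei65,Bar76}. Such approximations axiomatise the first-order consequences of an existential second-order sentence, so by compactness one of them is an interpolant. What we add is a tight bound, in terms of a refutation, on the approximation needed. Walking from $\bot$ to a false axiom is the method of Prover--Liar games~\cite{PB95} and of Kraj\'{\i}\v{c}ek's proof of propositional feasible interpolation~\cite{Kra97}. The restart argument in Theorem~\ref{thm:defs} is in the style of the $\varepsilon$-substitution method, see~\cite{Avi02}. Game trees are a standard source of quantifier lower bounds~\cite{CH82}. The formulas $\varphi_i$ in Theorem~\ref{thm:tower} adapt the cut-shortening technique used in lower bounds for cut elimination, see~\cite{Bus12}.

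\section{Conclusion}\label{sec:concl}

Over nontrivial theories, locality is not needed for small interpolants. An admissible refutation yields an interpolant linear in the size of its inferences. For superposition the worst case is quadratic in the size of the clauses, and each level of quantified definitions costs exactly one exponential.

We have not implemented the construction. Its interpolants use equality even if the input does not, and they contain many quantifiers, so they would need simplification in practice. We leave open whether the factor $s+1$ in Theorem~\ref{thm:defs} can be avoided for AVATAR refutations.

\end{document}
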